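\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ans}{\mathrm{ans}}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP/poly}}

\title{The Size of Lossy Kernels for Connected Dominating Set\\ on Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how small an $\alpha$-approximate kernel for \textsc{Connected Dominating Set} can be on sparse graphs, and answer three questions of Eiben, Kumar, Mouawad, Panolan and Siebertz. On every nowhere dense class, for all $r\ge1$, $\alpha>1$ and $\delta>0$, the distance-$r$ variant admits an $\alpha$-approximate bi-kernel with $O(k^{1+\delta})$ vertices. Only a polynomial bound was known. On classes of bounded expansion our bound is linear for every $r$. On $K_{d,d}$-free graphs with $d\geq3$ we prove that, unless $\collapse$, the best possible exponent of $k$ is $\Theta(d^2\alpha/(\alpha-1))$ for every $\alpha>1$. For \textsc{Dominating Set} it is $d^2\pm O(d)$, however large the constant $\alpha$ is. The lower bounds rest on a type of composition in which the position of the relevant instance is itself hard to compute.
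\end{abstract}

\section{Introduction}

Kernelization is preprocessing with a guarantee: an instance with parameter $k$ is replaced, in polynomial time, by an equivalent instance whose size depends on $k$ alone. For many connectivity problems this size cannot be polynomial unless $\collapse$. Lokshtanov et al.~\cite{LPRS} showed that polynomial size can often be recovered by giving up a constant factor in the quality of the solution.

We use their conventions. Each of our problems specifies the feasible vertex sets of a graph $G$. In an instance $(G,k)$, a feasible set $D$ has value $\min\{|D|,k+1\}$, and any other set has value $\infty$. A solution is \emph{$c$-approximate} if its value is at most $c$ times the optimum.

\begin{definition}
An \emph{$\alpha$-approximate bi-kernel} of size $g(k)$ consists of two polynomial-time algorithms. The \emph{reduction algorithm} maps $(G,k)$ to an instance $(I',k')$ of some parameterized minimization problem with $|I'|+k'\le g(k)$. Here $|I'|$ is the length in bits, and solutions of $(I',k')$ are strings of length at most $|I'|+k'$. The \emph{lifting algorithm} receives both instances and a $c$-approximate solution of $(I',k')$, for any $c\ge1$, and returns an $\alpha c$-approximate solution of $(G,k)$. If the two problems coincide, the bi-kernel is a \emph{kernel}.
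\end{definition}

\paragraph{Sparse graphs and domination.}
A graph is \emph{$K_{d,d}$-free} if it has no subgraph $K_{d,d}$. A class $\Cc$ is \emph{nowhere dense} if, for each $\ell$, the cliques that occur as depth-$\ell$ minors of its members have bounded size. It has \emph{bounded expansion} if, for each $\ell$, these minors have bounded average degree. See~\cite{NO} for background.

A set $D$ \emph{$r$-dominates} $Z$ if each vertex of $Z$ has distance at most $r$ from $D$. In \textsc{Connected Distance-$r$ Dominating Set} ($r$-CDS) the feasible sets are the connected sets that $r$-dominate $V(G)$, and $G$ is assumed to be connected. In the annotated version $r$-SCDS, the input includes a set $Z$, and only $Z$ has to be $r$-dominated. We write CDS for $1$-CDS, and DS for \textsc{Dominating Set}.

Without connectivity, exact kernels are well understood. Distance-$r$ domination has linear bi-kernels on classes of bounded expansion~\cite{Drange} and almost linear ones on nowhere dense classes~\cite{Eick}. On $K_{d,d}$-free graphs DS has a kernel with $O(k^{d^2})$ vertices~\cite{PRS}. Unless $\collapse$, it has no kernel of size $O(k^{(d-1)(d-3)-\delta})$ on $d$-degenerate graphs~\cite{CGH}. Under the same assumption CDS has no polynomial kernel, even on some classes of bounded expansion~\cite{Drange}.

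Eiben et al.~\cite{Eiben} (see also~\cite{Sieb}) obtained $(1+\epsilon)$-approximate (bi-)kernels, for $0<\epsilon\le 1$, of three sizes: $k^{O(d^2/\epsilon)}$ for CDS on $K_{d,d}$-free graphs, linear for CDS on classes of bounded expansion, and polynomial for $r$-CDS on nowhere dense classes. Chatterjee et al.~\cite{Chat} recently extended the first result, with the same exponent, to $d$-semi-ladder-free graphs. To our knowledge none of the three bounds has been improved. Eiben et al.\ asked whether the nowhere dense bound can be made almost linear, whether the biclique-free bound can be reduced to $f(\epsilon)k^{O(d^2)}$, and whether a lossy kernel for DS on biclique-free graphs can beat the bound of~\cite{CGH}.

\paragraph{Our results.}
The answers are yes, no and no. Put $\theta_d=d^2-3d+1$. The last two results below hold for every $d\ge3$ and $\delta>0$, unless $\collapse$.
\begin{itemize}
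\item On every nowhere dense class, for all $r\geq 1$, $\alpha>1$ and $\delta>0$, $r$-CDS has an $\alpha$-approximate bi-kernel with $O(k^{1+\delta})$ vertices. On classes of bounded expansion it has $O(k)$ vertices. For $r=1$ both are kernels (Theorem~\ref{thm:nd}).
\item For no constant $\alpha$ does DS or CDS have an $\alpha$-approximate bi-kernel of size $O(k^{\theta_d-\delta})$ on $K_{d,d}$-free graphs (Theorem~\ref{thm:ds}). Note that $\theta_d>(d-1)(d-3)$.
\item There is an absolute constant $c_0>0$ such that, for $0<\epsilon\le c_0$, CDS has no $(1+\epsilon)$-approximate bi-kernel of size $O(k^{\theta_d\lfloor c_0/\epsilon\rfloor-\delta})$ on $K_{d,d}$-free graphs (Theorem~\ref{thm:cds}).
\end{itemize}
These lower bounds determine the exponent for CDS up to an absolute constant factor, and for DS up to an additive $O(d)$, over the whole range $\alpha>1$ (Corollary~\ref{cor:tight}).

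The upper bound follows the plan of Eiben et al.: find a domination core, then preserve small pieces of a solution. Our core uses the exchange argument of~\cite{Drange,Eick}. The new points are that the core need only be approximate, and that the pieces can be counted after cutting them at a closure of the core. The lower bounds extend the covering argument of Fortnow and Santhanam~\cite{FS} and Dell and van Melkebeek~\cite{DvM}, which was first applied to lossy kernels in~\cite{LPRS}. Splitting sets at random to make their intersections small is in the spirit of Kumar, Arya and Ramesh~\cite{KAR}. Obtaining a quadratic exponent from two levels of encoding is in the spirit of~\cite{CGH}.

\paragraph{Organization.}
Section~\ref{sec:frame} reduces the construction of a lossy kernel to two tasks, which Section~\ref{sec:nd} carries out on nowhere dense classes. Section~\ref{sec:lower} develops the lower bound method, and Section~\ref{sec:bic} applies it to biclique-free graphs.

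\section{A general framework}\label{sec:frame}

Fix integers $t\ge r\ge1$ and a connected graph $G$.

\begin{definition}
A set $Z\subseteq V(G)$ is a \emph{$t$-approximate core} if for every $D$ that $r$-dominates $Z$ there is $B\subseteq Z$ such that $|B|\le|D|/t$ and $D\cup B$ $r$-dominates $V(G)$. We call $B$ a \emph{completion} of $D$.
\end{definition}

\begin{definition}
A set $Y\supseteq Z$ is a \emph{connector set} for $Z$ if for every connected $T\subseteq V(G)$ with $|T|\le 2t+1$ there is a connected $T'\subseteq Y$ with $|T'|\le|T|$ such that, for all $z\in Z$,
\[\dist_G(z,T)\le r\quad\Longrightarrow\quad\dist_{G[Y]}(z,T')\le r.\]
\end{definition}

The next two propositions are variants of tools from~\cite{Eiben}.

\begin{proposition}\label{prop:split}
A tree on $N$ vertices is the union of $p\le1+N/t$ subtrees, each with at most $2t+1$ vertices, whose orders sum to $N+p-1$.
\end{proposition}

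\begin{proof}
Root the tree. While it has more than $2t$ edges, take a deepest vertex $v$ with at least $t$ edges below it. Each branch at $v$ has at most $t$ edges, so some union of branches has between $t$ and $2t$ edges. Split this union off, keeping a copy of $v$. The resulting subtrees partition the edges, and all but one have at least $t$ edges.
\end{proof}

\begin{proposition}\label{prop:connect}
Let $A$ be a connected set in a graph $H$, and let $D$ $r$-dominate $A$. Suppose that $H[D]$ has $p$ components, each within distance $r$ of $A$. Then $D$ can be made connected, in polynomial time, by adding at most $2r(p-1)$ vertices.
\end{proposition}

\begin{proof}
If $p\geq 2$, let $D_1$ be one component and let $D_2=D\setminus D_1$. The parts of $A$ that are $r$-dominated by $D_1$ and by $D_2$ are nonempty and cover $A$. So they intersect or are joined by an edge, and $\dist(D_1,D_2)\le2r+1$. Add a shortest $D_1$--$D_2$ path and repeat.
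\end{proof}

\begin{theorem}\label{thm:frame}
Suppose that in polynomial time we can compute a $t$-approximate core $Z$ that contains a connected $r$-dominating set $X_0$ of $G$, completions with respect to $Z$, and a connector set $Y$ for $Z$. Let $\lambda=1+(2r+1)/t$. Then a $c$-approximate solution of the $r$-SCDS instance $((G[Y],Z),k)$ can be lifted in polynomial time to a $\lambda^2c$-approximate solution of $(G,k)$. If $r=1$, the same holds for the CDS instance $(G[Y],k)$, with $\lambda^3$ in place of $\lambda^2$.
\end{theorem}

\begin{proof}
An inequality $x\le\lambda y$ survives capping both $x$ and $y$ at $k+1$, so we may argue with cardinalities.

\emph{Lifting.} A feasible solution $D$ of the reduced instance is connected and $r$-dominates $Z$ in $G$. Let $B$ be a completion. Then $G[D\cup B]$ has at most $|B|+1$ components. Proposition~\ref{prop:connect} with $A=V(G)$ gives a feasible solution for $G$ of size at most $|D|+(2r+1)|B|\le\lambda|D|$.

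\emph{The optimum.} Let $D^*$ be a minimum connected $r$-dominating set of $G$. Split a spanning tree of $G[D^*]$ into $p$ pieces by Proposition~\ref{prop:split}, and replace each piece $T$ by $T'\subseteq Y$. The union of the new pieces has at most $|D^*|+p-1$ vertices and at most $p$ components, and it $r$-dominates $Z$ in $G[Y]$. Each $T$ is within distance $r$ of $X_0$, so each $T'$ is within distance $r$ of $X_0$ in $G[Y]$. Proposition~\ref{prop:connect} with $H=G[Y]$ and $A=X_0$ gives a feasible solution $D'$ of the annotated instance with
\[|D'|\le|D^*|+(2r+1)(p-1)\le\lambda|D^*|.\]
This proves the first claim.

If $r=1$, then $G[Y]$ is connected, because it contains $X_0$. The set $D'$ and its completion lie in $Y$ and together dominate $G[Y]$. Connecting them inside $G[Y]$ costs one more factor $\lambda$.
\end{proof}

\section{Nowhere dense and bounded expansion graphs}\label{sec:nd}

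Fix a nowhere dense class $\Cc$ and $\delta\in(0,1]$. If $\Cc$ has bounded expansion, we also allow $\delta=0$. Let $G\in\Cc$ be connected.

\subsection{Preliminaries}

A path is \emph{$A$-avoiding} if it has no internal vertex in $A$. For $u\notin A$, the \emph{profile} $\rho_\ell[u,A]$ maps $a\in A$ to the length of a shortest $A$-avoiding $u$--$a$ path if this length is at most $\ell$, and to $\infty$ otherwise. The \emph{projection} $M_\ell(u,A)$ is the set on which the profile is finite.

\begin{lemma}[\cite{Drange,Dvorak,Eick,KRS}]\label{lem:known}
For each fixed $\ell$ the following hold, with polynomial-time algorithms and with hidden constants depending on $\Cc,\ell,\delta$.
\begin{enumerate}
\item[(1)] Given $k$, we can either conclude that $G$ has no $\ell$-dominating set of size at most $k$, or find one of size $O(k^{1+\delta})$.
\item[(2)] Given a nonempty set $A$, we can find $\cl_\ell(A)\supseteq A$ of size $O(|A|^{1+\delta})$ such that $|M_\ell(u,\cl_\ell(A))|=O(|A|^\delta)$ for all $u\notin\cl_\ell(A)$.
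\item[(3)] For nonempty $A$ there are $O(|A|^{1+\delta})$ distinct profiles $\rho_\ell[u,A]$.
\item[(4)] There are constants $\gamma,s$, depending only on $\Cc$ and $\ell$, such that given $m\geq2$ and a set $A$ with $|A|\ge m^\gamma$, we can find $S\subseteq V(G)$ with $|S|\le s$ and $m$ vertices of $A\setminus S$ at pairwise distance more than $\ell$ in $G-S$.
\end{enumerate}
\end{lemma}

For $\delta>0$, items (1)--(3) are from~\cite{Eick}. For $\delta=0$, item (1) is from~\cite{Dvorak}, and (2) and (3) are from~\cite{Drange}. The last paper counts projections. The bound on profiles follows from (2), since the profile on $\cl_\ell(A)$ determines the profile on $A$. Item (4) is from~\cite{KRS}.

We write $x\lesssim y$ if $x\le Ck^{c\delta}y$, where $c$ depends only on $\Cc,r,t$, and $C$ may also depend on $\delta$. In particular, $|A|\lesssim k$ implies $|A|^\delta\lesssim1$.

\subsection{Finding the domination core}

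\begin{lemma}\label{lem:core}
Given an $r$-dominating set $X_0$ with $|X_0|\lesssim k$, we can compute in polynomial time a $t$-approximate core $Z\supseteq X_0$ with $|Z|\lesssim k$. Completions can also be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $X=\cl_{3r}(X_0)$, and let $p\lesssim1$ be a positive integer that bounds all $|M_{3r}(u,X)|$. Group the vertices outside $X$ by their profile $\rho_{3r}[u,X]$. The number of groups is $\lesssim k$. Take $\gamma,s$ from Lemma~\ref{lem:known}(4) with $\ell=2r$, and put $m=(tp+1)(r+1)^s$.

Start with $Z=V(G)$. While some group has at least $m^\gamma$ vertices in $Z$, apply Lemma~\ref{lem:known}(4) to these vertices, obtaining a set $S$ and $m$ vertices. Among the latter there is a set $R$ of $tp+1$ vertices that agree in their distance to each vertex of $S$, where distances above $r$ are identified. Delete one vertex $z\in R$ from $Z$. At the end, $X\subseteq Z$ and $|Z|\lesssim k$.

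Consider one deletion, and suppose that $D$ $r$-dominates $R\setminus\{z\}$ but not $z$. For each $z'\in R\setminus\{z\}$ choose a path $Q_{z'}$ of length at most $r$ from $z'$ to a vertex $v_{z'}\in D$. This path avoids $S\cup X$. Otherwise its first vertex in $S\cup X$ could be reached from $z$ in no more steps, and $v_{z'}$ would $r$-dominate $z$. Since the vertices of $R$ are more than $2r$ apart in $G-S$, the vertices $v_{z'}$ are distinct. They form a set $A\subseteq D\setminus X$ of size $tp$.

We claim that $M_{3r}(z,X)$ $r$-dominates $z$ and every vertex $y$ that $A$ $r$-dominates. For $z$ this holds because $X$ is $r$-dominating. If $\dist(v_{z'},y)\le r$, walk along $Q_{z'}$, then along a shortest path to $y$, and then along a shortest path to $X$. The walk has length at most $3r$. Its first vertex in $X$ comes after $Q_{z'}$, so it is within distance $r$ of $y$. It also belongs to $M_{3r}(z',X)=M_{3r}(z,X)$, which proves the claim.

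Now let $D$ $r$-dominate the final set $Z$, and undo the deletions in reverse order. Whenever the restored vertex $z$ is not $r$-dominated by the current set, exchange $A$ for $M_{3r}(z,X)$. We end with an $r$-dominating set of $G$. Each exchange removes $tp$ vertices outside $X$ and adds at most $p$ vertices of $X$. Hence the removed sets are disjoint subsets of the original $D$, and the added vertices form a completion of size at most $|D|/t$.
\end{proof}

\subsection{Reducing connectors and dominators}

\begin{lemma}\label{lem:connector}
Given an $r$-dominating set $Z$ with $|Z|\lesssim k$, we can compute in polynomial time a connector set $Y$ for $Z$ with $|Y|\lesssim k$.
\end{lemma}

\begin{proof}
Let $b=2t+1$ and $W=\cl_{r+b}(Z)$. A \emph{fragment} is a nonempty connected set $C\subseteq V(G)\setminus W$ with $|C|\le b$. Its \emph{type} is the pointwise minimum $\rho_C$ of the profiles $\rho_r[v,W]$ over $v\in C$. The type determines the neighbors of $C$ in $W$.

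We first count the types. Pick $u\in C$ and let $M=M_{r+b}(u,W)$. Then $1\le|M|\lesssim1$, and the number of possible sets $M$ is $\lesssim k$ by Lemma~\ref{lem:known}(3). Each $v\in C$ satisfies $M_r(v,W)\subseteq M$. Consequently an $M$-avoiding path of length at most $r$ that starts at $v$ is also $W$-avoiding, as its first internal vertex in $W$ would lie in $M$. So $\rho_r[v,W]$ is determined by $M$ and $\rho_r[v,M]$. For fixed $M$ there are $O(|M|^2)$ such profiles, again by Lemma~\ref{lem:known}(3), and thus $O(|M|^{2b})\lesssim1$ types. The total number of types is $\lesssim k$.

Enumerate all fragments, and choose a smallest one of each type as its \emph{representative}. Let $Y$ consist of $W$, the representatives, and, for each representative $C$ and each $w$ with $\rho_C(w)\le r$, a $C$--$w$ path of length $\rho_C(w)$. Each type contributes $\lesssim1$ vertices, so $|Y|\lesssim k$.

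Distances of at most $r$ between vertices of $W$ are preserved in $G[Y]$. Indeed, cut a shortest path at its vertices in $W$. The interior of each segment is empty or a fragment. In the second case its representative is connected, no larger, and adjacent to both ends of the segment.

Let $T$ be connected with $|T|\le b$. Obtain $T'$ by replacing each component of $G[T\setminus W]$ by its representative. Then $|T'|\le|T|$, and $T'$ is connected, because each representative has the same neighbors in $W$ as the component it replaces. Suppose that a path of length at most $r$ leads from $T$ to $z\in Z$. Let $w$ be its first vertex in $W$, reached after $j$ steps. If $j=0$ then $w\in T'$. Otherwise $\rho_C(w)\le j$ for a component $C$ of $G[T\setminus W]$. In both cases $\dist_{G[Y]}(T',w)\le j$. Since also $\dist_{G[Y]}(w,z)\le r-j$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:nd}
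Let $\Cc$ be nowhere dense, and let $r\ge1$, $\alpha>1$ and $\delta>0$. Then $r$-CDS on $\Cc$ has an $\alpha$-approximate bi-kernel whose graph is an induced subgraph of the input with $O(k^{1+\delta})$ vertices. If $\Cc$ has bounded expansion, the bound is $O(k)$. For $r=1$ the bi-kernel can be taken to be a kernel.
\end{theorem}

\begin{proof}
Choose $t\ge r$ with $(1+(2r+1)/t)^3\le\alpha$ and apply Lemma~\ref{lem:known}(1). If there is no $r$-dominating set of size at most $k$, then output a single vertex and lift every solution to $V(G)$, which has the optimal value $k+1$. Otherwise Proposition~\ref{prop:connect} gives a connected $r$-dominating set $X_0$ with $|X_0|\lesssim k$. Lemmas~\ref{lem:core} and~\ref{lem:connector} and Theorem~\ref{thm:frame} yield a bi-kernel with $O(k^{1+c\delta})$ vertices, where $c$ does not depend on $\delta$. Rescale $\delta$, or take $\delta=0$ for bounded expansion.
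\end{proof}

\section{A framework for lower bounds}\label{sec:lower}

From now on $n$ is the length of a Boolean formula, and ``polynomial'' means polynomial in $n$. Constants are chosen before $n$, and $n$ is sufficiently large. We shall combine many formulas $I_i$, of which only one matters. Its index is encoded by the satisfiability of further formulas $J_u$.

\begin{definition}
Let $\Omega\subseteq\{0,1\}^n$ be a set of formulas, let $U$ and $\Ii$ be finite sets, and let $\Pi_i\subseteq U$ for $i\in\Ii$. A tuple $J\in\Omega^U$ \emph{points to} $i$ if $J_u$ is satisfiable exactly for $u\in\Pi_i$.
\end{definition}

\begin{lemma}\label{lem:pointer}
Let $|U|$ and $N=|\Ii|$ be polynomial. Let $R$ map $\Omega^U\times\Omega^\Ii$ to strings and take at most $2^{N/2}$ values. Let $\ans$ be any function from these values to strings of polynomial length. Let $A$ be a predicate such that, whenever $J$ points to $i$,
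\[A\bigl(J,I,\ans(R(J,I))\bigr)\iff I_i\text{ is satisfiable}.\]
If $R$, $A$ and membership in $\Omega$ have circuits of polynomial size, then a nondeterministic circuit of polynomial size accepts exactly the unsatisfiable formulas of $\Omega$.
\end{lemma}

\begin{proof}
Let $W\subseteq\Omega$ be a nonempty set of unsatisfiable formulas. We construct a nondeterministic circuit that accepts only unsatisfiable formulas of $\Omega$ and accepts at least a fraction $1/(2|U|+4)$ of $W$. Applying this repeatedly to the formulas not yet accepted, and taking the disjunction of the polynomially many circuits, proves the lemma. For a value $o$ of $R$ put
\[C(J,i,o)=\{I_i: I\in\Omega^\Ii,\ R(J,I)=o\}.\]

\emph{Case 1: some $C(J,i,o)$, where $J$ points to $i$, contains at least a quarter of $W$.}
Hard-wire $J,i,o$ and $\ans(o)$. On input $\psi$, guess $I\in\Omega^\Ii$ with $I_i=\psi$, and check that $R(J,I)=o$ and that $A(J,I,\ans(o))$ is false. This circuit accepts exactly the unsatisfiable members of $C(J,i,o)$.

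\emph{Case 2: there is no such triple.}
There are $2^{n^{O(1)}}$ triples $(J,i,o)$ in all. By Hoeffding's inequality and a union bound, there is a list $W_0$ of polynomially many members of $W$ such that the densities of each $C(J,i,o)$ in $W_0$ and in $W$ differ by less than $1/8$. Let $\Phi_i(J)$ state that, for some $o$, the set $C(J,i,o)$ has density at least $3/8$ in $W_0$. With $W_0$ hard-wired, $\Phi_i$ has a nondeterministic circuit of polynomial size. By the case assumption, $\Phi_i(J)$ is false whenever $J$ points to $i$.

On the other hand, for every $J$ some $o$ is the image of at least $2^{-N/2}|W|^N$ tuples $I\in W^\Ii$. These tuples lie in $\prod_i(C(J,i,o)\cap W)$, so at most $N/2$ of the factors have size less than $|W|/2$. Thus $\Phi_i(J)$ holds for at least half of the indices $i$. Fix $i$ such that $\Phi_i(J)$ holds with probability at least $1/2$ for a uniformly random $J\in W^U$.

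Write $\Pi_i=\{u_1,\dots,u_g\}$. Let $E_j$ be the event that $J_{u_1},\dots,J_{u_j}$ can be replaced by satisfiable formulas of $\Omega$ so that $\Phi_i$ holds. Then $\Pr[E_0]\ge1/2$ and $\Pr[E_g]=0$. So $\Pr[E_{j-1}\setminus E_j]\ge1/(2g)$ for some $j$. The event $E_j$ does not depend on $J_{u_j}$. We can therefore fix all other entries of $J$ so that $E_j$ fails, while $E_{j-1}$ holds for at least a fraction $1/(2g)$ of the choices $J_{u_j}\in W$.

Hard-wire these entries. On input $\psi\in\Omega$, put $\psi$ in position $u_j$, guess formulas of $\Omega$ with satisfying assignments for positions $u_1,\dots,u_{j-1}$, and verify $\Phi_i$. This circuit accepts at least a fraction $1/(2g)$ of $W$. It accepts no satisfiable $\psi$, because $E_j$ fails.
\end{proof}

\begin{corollary}\label{cor:pointer}
Consider DS or CDS, and fix $\alpha>1$ and $c>0$. Suppose that the formulas of length $n$ are partitioned into polynomially many classes, each recognizable in polynomial time. Suppose that for each class $\Omega$ there are $U,\Ii,(\Pi_i)$ of polynomial size, a number $k_1\ge n$ with $k_1^c=O(|\Ii|)$, and a circuit of polynomial size that maps each $(J,I)\in\Omega^U\times\Omega^\Ii$ to a $K_{d,d}$-free graph $G(J,I)$ with the following property.
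\begin{quote}
If $J$ points to $i$, then the minimum size of a feasible set in $G(J,I)$ is at most $k_1$ when $I_i$ is satisfiable, and more than $\alpha k_1$ otherwise.
\end{quote}
Then an $\alpha$-approximate bi-kernel of size $O(k^{c'})$ on $K_{d,d}$-free graphs, with $c'<c$, implies $\collapse$.
\end{corollary}

\begin{proof}
Let $k=\lfloor\alpha k_1\rfloor$, and let $R(J,I)$ be the reduced instance of $(G(J,I),k)$. This map takes $2^{O(k^{c'})}\le2^{|\Ii|/2}$ values. Let $\ans$ return an optimal solution of the reduced instance. Let $A$ run the lifting algorithm and test whether the result is a feasible set of size at most $k$. Lemma~\ref{lem:pointer} applies to every class. Hence unsatisfiability is in $\mathsf{NP/poly}$, which is equivalent to $\collapse$.
\end{proof}

\section{Biclique-free graphs}\label{sec:bic}

Fix $d\ge3$, so that $\theta_d=d^2-3d+1\ge1$. Families of sets are indexed: two members with different indices count as different, even if they have the same elements.

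\subsection{Splitting set cover instances}

We use the hardness of \textsc{Set Cover} with sets of bounded size.

\begin{lemma}[Feige~\cite{Feige}, Trevisan~\cite{Trev}]\label{lem:sc}
For every integer $\beta\ge1$ there are a constant $\Delta$ and a polynomial-time algorithm that maps a formula $\psi$ to integers $s,\kappa$ and a family $\Ff(\psi)$ of subsets of $[s]$, each of size at most $\Delta$, such that the following holds. If $\psi$ is satisfiable, then $[s]$ is covered by at most $\kappa$ of the sets. Otherwise every cover has more than $3\beta\kappa$ sets.
\end{lemma}

We may assume that $\bigcup\Ff(\psi)=[s]$ and $\kappa\le s\le\Delta\kappa$, since other instances are trivial and can be replaced by fixed ones. Then, for unsatisfiable $\psi$, any $2\beta\kappa$ or fewer sets miss more than $\beta\kappa$ elements.

Each construction below uses two such reductions. Two formulas of length $n$ belong to the same class if each reduction gives them the same $s$ and $\kappa$. We fix one class $\Omega$. Let $\Ss$ be the family of all subsets of $[s]$ of size at most $\Delta$. It has polynomial size.

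\begin{definition}
A \emph{random $m$-splitting} of finite sets $P_u$, $u\in U$, is obtained as follows. For each $u$ and each point $v\in P_u$, choose $e_u(v)\in[s]$ and, for every $S\in\Ss$, a value $\phi_{u,S}(v)\in[m]$. All choices are uniform and independent. The \emph{blocks} are the sets
\[B(u,S,\nu)=\{v\in P_u: e_u(v)\in S,\ \phi_{u,S}(v)=\nu\}\qquad(u\in U,\ S\in\Ss,\ \nu\in[m]).\]
A family $F$ of blocks is \emph{weak} if for each $u$ that occurs in $F$ there is an unsatisfiable $\psi\in\Omega$ such that $B(u,S,\nu)\in F$ implies $S\in\Ff(\psi)$.
\end{definition}

\begin{lemma}\label{lem:splitting}
A random $m$-splitting has the following properties.
\begin{enumerate}
\item[(1)] If $\psi\in\Omega$ is satisfiable, then $P_u$ is covered by at most $\kappa m$ blocks $B(u,S,\nu)$ with $S\in\Ff(\psi)$.
\item[(2)] Any $d$ given blocks all contain $d-1$ given points with probability at most $m^{-d(d-1)}$.
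\item[(3)] A given weak family $F$ of at most $\beta\kappa m$ blocks misses each point with probability at least $\rho$, independently for different points. Here $\rho\in(0,1)$ depends only on $\beta$ and $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take all blocks that belong to the sets of a cover. For (2), note that blocks with the same pair $(u,S)$ are disjoint, while different pairs use independent variables $\phi_{u,S}(v)$.

In (3) the independence is clear. For fixed $u$, let $y_S$ be the fraction of the blocks $B(u,S,\cdot)$ that lie in $F$, and put $Y_u=\sum_Sy_S$. Then $\sum_uY_u\le\beta\kappa$. A point of $P_u$ avoids all blocks $B(u,\cdot,\cdot)$ of $F$ with probability
\[\pi_u=\frac1s\sum_{e\in[s]}\ \prod_{S\ni e}(1-y_S)\ \ge\ 1-\frac{\Delta Y_u}{s}.\]
It suffices to bound $\prod_u\pi_u$ from below. We use that $1-y\ge4^{-y}$ for $0\le y\le1/2$. The factors with $\Delta Y_u/s\le1/2$ have product at least $4^{-\Delta\beta\kappa/s}\ge4^{-\Delta\beta}$.

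There are at most $2\Delta\beta$ other factors. Consider one of them. At most $2\beta\kappa$ sets have $y_S>1/2$. Since $F$ is weak, these sets miss a set $E$ of more than $\beta\kappa$ elements. Thus $|E|\ge s/\Delta$ and $|E|\ge Y_u$. By convexity,
\[\pi_u\ge\frac1s\sum_{e\in E}4^{-\sum_{S\ni e}y_S}\ge\frac{|E|}{s}\,4^{-\Delta Y_u/|E|}\ge\frac{4^{-\Delta}}{\Delta}.\]
So we can take $\rho=4^{-\Delta\beta}(4^{-\Delta}/\Delta)^{2\Delta\beta}$.
\end{proof}

\subsection{The selection gadget}

The gadget is a set system in which a tuple pointing to $i$ allows us to cover cheaply all points outside a set $H_i$. The points of $H_i$ can be covered cheaply only by sets that carry the index $i$.

Fix constants $K\ge1$ and $\delta,\eta\in(0,1)$. Let $w,q$ be positive integers with $nw\le q\le n^{O(1)}$. Let $\Tt$ be a family of polynomially many subsets of $[q]$, no $d$ of which share $d-1$ elements. Choose an integer $z\geq3$ with $(\theta_d-2/z)/(1+1/z)\ge\theta_d-\delta$, and put
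\[a=\theta_dz-2,\qquad \beta=\lceil4Ka/\eta^2\rceil.\]
We use the reduction of Lemma~\ref{lem:sc} for this $\beta$. Let $\mu$ be a sufficiently large constant, let $M$ be the power of two in $[n^\mu,2n^\mu)$, and put
\[h=M^{(d-1)z},\qquad m=\Bigl\lfloor\frac{\eta wh}{qa\kappa}\Bigr\rfloor.\]
Identify $\Sigma=[M]^a$ with the field of order $M^a$, and fix distinct $\xi_1,\dots,\xi_q\in\Sigma$. Let $\Ii$ be the set of polynomials over $\Sigma$ of degree at most $d-2$.

The set of points is $P=[q]\times\Sigma\times[h]$. The first coordinate of a point is its \emph{row}. For $i\in\Ii$, $T\in\Tt$ and $c\in[h]$, define the set $H_i$ and the \emph{probe} $V(i,T,c)$ \emph{of index $i$} by
\[H_i=\{(j,i(\xi_j),c'):j\in[q],\ c'\in[h]\},\qquad V(i,T,c)=\{(j,i(\xi_j),c):j\in T\}.\]
A probe of index $i'\ne i$ contains at most $d-2$ points of $H_i$.

Let $U=[q]\times[a]\times[M]$. For $u=(j,\ell,y)$, let $P_u$ consist of the points $(j,x,c)$ with $x_\ell\ne y$. Let $\Pi_i$ consist of the $qa$ triples $(j,\ell,y)$ in which $y$ is the $\ell$-th coordinate of $i(\xi_j)$. Then
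\begin{equation}\label{eq:holes}
\bigcup_{u\in\Pi_i}P_u=P\setminus H_i.
\end{equation}
Take a random $m$-splitting of the sets $P_u$. Given $J\in\Omega^U$, call the block $B(u,S,\nu)$ \emph{available} if $S\in\Ff(J_u)$. All of these objects have polynomial size.

\begin{lemma}\label{lem:gadget}
We have $|\Ii|\ge(wh)^{\theta_d-\delta}$. Moreover, some outcome of the splitting satisfies the following for all $J$ and $i$.
\begin{enumerate}
\item[(1)] No $d$ members of the family of all blocks and probes share $d-1$ points.
\item[(2)] If $J$ points to $i$, then $P\setminus H_i$ is covered by at most $\eta wh$ available blocks.
\item[(3)] Suppose that $J$ points to $i$ and that $P$ is covered by at most $Kwh$ sets, each an available block, a probe or a single point. Then the probes of index $i$ in this cover miss fewer than $\eta qh$ points of $H_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
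We have $|\Ii|=M^{a(d-1)}=h^{\theta_d-2/z}$ and $wh\le Mh\le h^{1+1/z}$, which gives the first claim. Item (2) follows from~\eqref{eq:holes} and Lemma~\ref{lem:splitting}(1), because $qa\kappa m\le\eta wh$.

(1) A block lies in one row, and a probe has at most one point in each row. So a block and a probe share at most $1<d-1$ points. Probes with different indices share at most $d-2$ points. Probes with the same index are disjoint unless they have the same $c$, and in that case the assumption on $\Tt$ applies. It remains to consider $d$ blocks in one row. Since $m\ge h/n^{O(1)}$, Lemma~\ref{lem:splitting}(2) bounds the probability that some $d$ blocks share $d-1$ points by
\[q\,(M^ah)^{d-1}(aM|\Ss|m)^d\,m^{-d(d-1)}\le n^{O(1)}M^{a(d-1)+d}\,h^{-\theta_d}=n^{O(1)}M^{2-d}.\]
The exponent of $n$ does not depend on $\mu$, so this is $o(1)$ when $\mu$ is large.

(3) Fix $i$, a weak family $F$ of at most $Kwh$ blocks, and a family $F'$ of at most $Kwh$ probes of index $i$ that misses at least $\eta qh$ points of $H_i$. Call a row \emph{light} if it has at most $2Kwh/(\eta q)$ blocks of $F$. This number is at most $\beta\kappa m$, since $m\ge\eta wh/(2qa\kappa)$. At most $\eta q/2$ rows are not light, so $F'$ misses at least $\eta qh/2$ points of $H_i$ in light rows. By Lemma~\ref{lem:splitting}(3), applied in each light row, $F$ misses each of them independently with probability at least $\rho$. By the Chernoff bound, $F\cup F'$ misses at least $\rho\eta qh/4$ points of $H_i$, except with probability $\exp(-\rho\eta qh/16)$.

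There are $\exp(O(wh\log n))$ triples $(i,F,F')$, and $q\ge nw$. So with probability $1-o(1)$, every such triple leaves at least $\rho\eta qh/4>dKwh$ points of $H_i$ uncovered. Fix an outcome with this property that also satisfies (1).

Suppose that some cover violates (3). Its blocks with $u\in\Pi_i$ are disjoint from $H_i$ by~\eqref{eq:holes}. Its other blocks form a weak family $F$, because $J$ points to $i$. Let $F'$ consist of its probes of index $i$. Every remaining member of the cover contains at most $d-2$ points of $H_i$. These members cannot cover the more than $dKwh$ points that are left, a contradiction.
\end{proof}

The chosen outcome depends only on $\Omega$ and the parameters, so it can be hard-wired into the circuit of Corollary~\ref{cor:pointer}.

\subsection{Arbitrary approximation ratios}

\begin{theorem}\label{thm:ds}
Let $d\ge3$, $\alpha>1$ and $\delta>0$. Unless $\collapse$, neither DS nor CDS has an $\alpha$-approximate bi-kernel of size $O(k^{\theta_d-\delta})$ on $K_{d,d}$-free graphs.
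\end{theorem}

\begin{proof}
Use a second reduction from Lemma~\ref{lem:sc}, with $\beta'=\lceil6\alpha\rceil$. We mark its data with primes. Let $m'=n^{\mu'}$ for a large constant $\mu'$, and put $w=\kappa'm'$ and $q=nw$. Let $\Tt$ consist of the blocks $T(S,\nu)$ of a random $m'$-splitting of the single set $[q]$, taken with respect to this second reduction.

By Lemma~\ref{lem:splitting}(2), the probability that some $d$ members of $\Tt$ share $d-1$ elements is at most
\[q^{d-1}(|\Ss'|m')^d(m')^{-d(d-1)}\le n^{O(1)}(m')^{-\theta_d}=o(1).\]
There are $\exp(O(w\log n))$ weak families of at most $\beta'w$ members. By Lemma~\ref{lem:splitting}(3) and the Chernoff bound, each of them misses at least $\rho'q/2$ elements, except with probability $\exp(-\rho'q/8)$. So we can fix $\Tt$ such that no $d$ members share $d-1$ elements and all these weak families miss at least $\rho'q/2$ elements.

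Build the selection gadget for $\Tt$ with $K=3\alpha$, $\eta=\rho'/4$ and an arbitrarily small $\delta'$ in place of $\delta$. The vertices of $G(J,I)$ are a root, the points, the available blocks, and the probes $V(i,T(S,\nu),c)$ with $S\in\Ff'(I_i)$, for all $i\in\Ii$. Each block and probe is adjacent to its points and to the root. The graph is bipartite, and a copy of $K_{d,d}$ would give $d$ blocks or probes with $d-1$ common points. So it is $K_{d,d}$-free by Lemma~\ref{lem:gadget}(1). Let $k_1=3wh$, and suppose that $J$ points to $i$.

If $I_i$ is satisfiable, then $[q]$ is covered by at most $w$ sets $T(S,\nu)$ with $S\in\Ff'(I_i)$. The corresponding probes of index $i$, at most $wh$ in number, cover $H_i$. Together with the root and the blocks of Lemma~\ref{lem:gadget}(2), they form a connected dominating set of size at most $k_1$.

Suppose that $I_i$ is unsatisfiable and that $D$ is a dominating set with $|D|\le\alpha k_1=Kwh$. For at least $h/2$ values of $c$, the set $D$ contains at most $6\alpha w$ probes $V(i,T,c)$. For each such $c$ the sets $T$ form a weak family, so they miss at least $\rho'q/2$ elements. Hence the probes of index $i$ in $D$ miss at least $\rho'qh/4=\eta qh$ points of $H_i$. This contradicts Lemma~\ref{lem:gadget}(3).

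Since $|\Ii|\ge(k_1/3)^{\theta_d-\delta'}$, Corollary~\ref{cor:pointer} applies to both problems.
\end{proof}

\subsection{Ratios close to one}

We now use connectivity to read $t$ gadgets at once. A path with $t+1$ vertices will visit one probe in each gadget, and a wrong index in any gadget will cost an additional vertex.

\begin{theorem}\label{thm:cds}
There is an absolute constant $c_0>0$ such that the following holds for all $d\ge3$, $0<\epsilon\le c_0$ and $\delta>0$. Unless $\collapse$, CDS has no $(1+\epsilon)$-approximate bi-kernel of size $O(k^{\theta_d\lfloor c_0/\epsilon\rfloor-\delta})$ on $K_{d,d}$-free graphs.
\end{theorem}

\begin{proof}
This time the second reduction from Lemma~\ref{lem:sc} has $\beta'=1$, so $\Delta'$ is an absolute constant. Put $c_0=1/(9\Delta')$ and $t=\lfloor c_0/\epsilon\rfloor$. Let $w=s'$ and $q=ns'$, and let $\Tt=\{T_e:e\in[s']\}$ be a partition of $[q]$ into sets of size $n$. Build the selection gadget with $K=4t+6$, $\eta=1/(2t\Delta')$ and an arbitrarily small $\delta'$ in place of $\delta$.

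Take $t$ disjoint copies of the gadget, each with its own copy of $U$, and write $V^p(i,T,c)$ for the probes of copy $p$. The index set is now $\Ii^t$. The set $\Pi_{\mathbf i}$ for $\mathbf i=(i_1,\dots,i_t)$ is the union over $p$ of $\Pi_{i_p}$, taken in copy $p$. A \emph{slot} is a pair $\sigma=(e,c)\in[s']\times[h]$. The number $L=wh$ of slots satisfies $\kappa'h\le L\le\Delta'\kappa'h$, so $t\eta L\le\kappa'h/2$.

\medskip\noindent\emph{The construction.}
The graph $G(J,I)$ consists of the following parts.
\begin{itemize}
\item The points, available blocks and probes of all copies. Each block and probe is adjacent to its points.
\item A \emph{set vertex} $\langle S,c\rangle$ for all $S\in\Ss'$ and $c\in[h]$, and a root adjacent to all set vertices and blocks.
\item For each slot $\sigma=(e,c)$, \emph{terminals} $\tau_{\sigma,1},\dots,\tau_{\sigma,t}$ and $\tau'_{\sigma,0},\dots,\tau'_{\sigma,t}$. The terminal $\tau_{\sigma,p}$ is adjacent to $V^p(i,T_e,c)$ for all $i\in\Ii$.
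\item For each $\mathbf i\in\Ii^t$, each slot $\sigma=(e,c)$ and each $S\in\Ff'(I_{\mathbf i})$ with $e\in S$, a new path $v_0v_1\dots v_t$. Every $v_p$ is adjacent to $\tau'_{\sigma,p}$. In addition, $v_0$ is adjacent to $\langle S,c\rangle$, and $v_p$ is adjacent to $V^p(i_p,T_e,c)$ for $p\ge1$.
\item A pendant leaf at the root and at every terminal.
\end{itemize}

No path edge $v_pv_{p+1}$ lies on a $4$-cycle. Indeed, the other neighbors of $v_{p+1}$ are $\tau'_{\sigma,p+1}$, a probe of copy $p+1$, and possibly $v_{p+2}$, and none of them is adjacent to a neighbor of $v_p$ other than $v_{p+1}$. A path vertex has only two further edges, so it lies in no $K_{d,d}$. Delete the path vertices, and then the leaves, the terminals $\tau'_{\sigma,p}$ and the set vertices, which now have degree at most one. What remains is bipartite, with the blocks and probes on one side, and each of these has exactly one neighbor that is not a point. By Lemma~\ref{lem:gadget}(1), $G(J,I)$ is $K_{d,d}$-free.

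Put $k_0=1+(4t+2)L$ and $k_1=k_0+\frac32\kappa'h\le(4t+5)L$. Since $\epsilon\le1/(9t\Delta')$, we have $\epsilon k_1\le L/\Delta'\le\kappa'h$. Therefore
\begin{equation}\label{eq:gap}
(1+\epsilon)k_1\le k_0+\tfrac52\kappa'h\le KL.
\end{equation}
Suppose from now on that $J$ points to $\mathbf i$.

\medskip\noindent\emph{The satisfiable case.}
Fix a cover of $[s']$ by at most $\kappa'$ sets of $\Ff'(I_{\mathbf i})$. Select the root, all terminals, the blocks of Lemma~\ref{lem:gadget}(2) in each copy, and all $\langle S,c\rangle$ with $S$ in the cover. For each slot $(e,c)$, select the $t$ probes $V^p(i_p,T_e,c)$ and the path of $\mathbf i$ that belongs to this slot and to one set $S\ni e$ of the cover. The selected set is connected. Its blocks and probes dominate the points, and the root and the terminals dominate everything else. Its size is at most $k_0+\kappa'h+t\eta L\le k_1$.

\medskip\noindent\emph{The unsatisfiable case.}
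Suppose that $I_{\mathbf i}$ is unsatisfiable and that $D$ is a connected dominating set with $|D|\le(1+\epsilon)k_1$. Because of the leaves, $D$ contains the root and all terminals.

Assign to the slot $(e,c)$ its terminals and their leaves, its path vertices, the probes $V^p(\cdot,T_e,c)$, and the points $(j,x,c)$ with $j\in T_e$ in all copies. No vertex is assigned twice. Each terminal has a neighbor in $D$ that is a probe or a path vertex of its slot, and these neighbors are distinct for distinct terminals. So $D$ has at least $4t+2$ vertices in every slot. If $f$ slots have more, and $D$ contains $g$ set vertices, then
\[|D|\ge k_0+f+g.\]

Call a slot $(e,c)$ \emph{good} if $D$ has exactly $4t+2$ vertices in it, including $V^p(i_p,T_e,c)$ for every $p$. By~\eqref{eq:gap}, Lemma~\ref{lem:gadget}(3) applies to each copy $p$. The probes of index $i_p$ partition $H_{i_p}$ into sets of size $n$, so fewer than $\eta qh/n=\eta L$ of them are absent from $D$. Hence at most $f+t\eta L$ slots are not good.

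In a good slot, $D$ consists of the terminals, the $t$ probes just named, and one path vertex $v_p$ for each position $p=0,\dots,t$. In particular, $D$ contains no point of these probes. The only possible edges of $G[D]$ at these vertices are one edge at each terminal, the edges $v_{p-1}v_p$, an edge from $v_p$ to the $p$-th probe, and the edge from $v_0$ to its set vertex. These possible edges form a tree that is attached to the rest of $G[D]$ only at that set vertex. As $G[D]$ is connected, all of them are present. So $v_0\dots v_t$ is one of the constructed paths, and its index agrees with $\mathbf i$ in every coordinate. It follows that $\langle S,c\rangle\in D$ for some $S\in\Ff'(I_{\mathbf i})$ with $e\in S$.

For fixed $c$, take the sets $S\in\Ff'(I_{\mathbf i})$ with $\langle S,c\rangle\in D$, and add one set containing $e$ for each slot $(e,c)$ that is not good. This is a cover of $[s']$, so it has more than $3\kappa'$ members. Summing over $c$ gives $g+f+t\eta L>3\kappa'h$. Thus $|D|>k_0+\frac52\kappa'h$, contradicting~\eqref{eq:gap}.

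\medskip
Finally, $|\Ii^t|\ge L^{t(\theta_d-\delta')}$ and $k_1=O(L)$, so Corollary~\ref{cor:pointer} applies.
\end{proof}

\begin{corollary}\label{cor:tight}
Assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, and let $d\ge3$ and $\alpha>1$. Consider the infimum of all $c$ such that an $\alpha$-approximate bi-kernel of size $O(k^c)$ exists on $K_{d,d}$-free graphs. For CDS it is $\Theta(d^2\alpha/(\alpha-1))$, with absolute implied constants. For DS it lies between $d^2-3d+1$ and $d^2+d$.
\end{corollary}

\begin{proof}
Let $\epsilon=\alpha-1$. For CDS, Theorems~\ref{thm:ds} and~\ref{thm:cds} give the lower bound $\theta_d\max\{1,\lfloor c_0/\epsilon\rfloor\}$, and $\theta_d\ge d^2/9$. The matching upper bound is the kernel of~\cite{Eiben}, used with $\min\{\epsilon,1\}$.

For DS the lower bound is Theorem~\ref{thm:ds}. By~\cite{Eiben}, in polynomial time we can either conclude that there is no dominating set of size at most $k$, or find a set $Z$ of size $O(k^{d+1})$ such that every set of at most $k$ vertices that dominates $Z$ dominates $G$. It then suffices to output the \textsc{Set Cover} instance formed by the distinct sets $N[v]\cap Z$. Those with $v\in Z$ or with fewer than $d$ elements have total size $O(|Z|^{d})$. So do the others, because each $d$-subset of $Z$ lies in fewer than $d$ of them. The output has $O(k^{d^2+d}\log k)$ bits.
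\end{proof}

\section{Conclusion}

On nowhere dense classes, an arbitrarily small loss makes connected domination as compressible as domination is known to be without loss. On biclique-free graphs, both the quadratic dependence on $d$ and the factor $1/\epsilon$ in the exponent are necessary.

Some cases remain open. Our lower bounds do not cover $d=2$. They also use graphs of unbounded degeneracy, so we do not know whether CDS has $(1+\epsilon)$-approximate kernels of size $f(\epsilon)k^{g(d)}$ on $d$-degenerate graphs. For DS an additive gap of $O(d)$ in the exponent is left. Finally, Lemma~\ref{lem:pointer} depends on there being a single call to the solver, since with two calls one could first decode $J$ and then solve $I_i$. Whether lossy protocols with several rounds, in the sense of~\cite{Fomin}, can achieve an exponent independent of $\epsilon$ for CDS is therefore not decided by our method.

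\end{document}
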